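\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\title[Summability of almost Mathieu gap heights]{Summability of Almost Mathieu Gap Heights:\\ When the Tab for the Dry Martinis Is Finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

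\begin{abstract}
We decide, for every irrational frequency and every coupling $\lambda>0$, whether the spectrum of the almost Mathieu operator is a Parreau--Widom set. It is one if and only if $\sum_k(q_{k+1}/q_k)\min\{\lambda,\lambda^{-1}\}^{q_k}$ converges, where $q_k$ are the continued-fraction denominators of the frequency. The threshold is therefore $|\log\lambda|=\beta(\alpha)$, and the series also decides the threshold case. Failure was previously known for $|\log\lambda|<\beta(\alpha)/3$. Necessity comes from a lower bound for Chebyshev polynomials in the rotation algebra. For sufficiency, we estimate the gap heights one arithmetic scale at a time, using their monotonicity to adjust the coupling.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Consider a regular compact subset of $\R$ and the Green function of its complement, with pole at infinity. The \emph{height} of a bounded gap is the maximum of the Green function on it. The set satisfies the \emph{Parreau--Widom condition} if the heights have a finite sum. This condition guarantees that the complement carries enough bounded analytic functions \cite{Widom}. It underlies the inverse spectral theory of Sodin and Yuditskii \cite{SY} and the asymptotic theory of Chebyshev polynomials \cite{CSZ,CSYZ}. Every set that is homogeneous in the sense of Carleson satisfies it \cite{JM}.

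A basic test case is the spectrum $\Sigma_\lambda$ of the almost Mathieu operator
\begin{align}
 (H_{\lambda,\theta}u)_l=u_{l+1}+u_{l-1}+2\lambda\cos2\pi(\theta+l\alpha)\,u_l,
 \qquad \lambda>0,\quad \theta\in\T=\R/\Z,
\end{align}
with $\alpha$ irrational. It is a Cantor set \cite{AJ09}, and by the solution of the Dry Ten Martini Problem all of its permitted gaps are open \cite{AYZ24,BF}. Whether their heights are summable depends on the convergents $p_k/q_k$ of $\alpha$. Put
\begin{align}
 \beta=\beta(\alpha)=\limsup_{k\to\infty}\frac{\log q_{k+1}}{q_k}.
\end{align}

Simon conjectured that $\Sigma_\lambda$ is homogeneous whenever $\lambda\ne1$; see \cite[Section~1.3]{ALSZ}. Leguil--You--Zhao--Zhou \cite{LYZZ} proved this for $\beta=0$, and Liu--Shi \cite{LS} treated finite $\beta$ at sufficiently small coupling. Avila--Last--Shamis--Zhou \cite{ALSZ} asked whether at least the Parreau--Widom condition holds for simple quasiperiodic operators. They disproved Simon's conjecture and showed that even this weaker condition fails when $|\log\lambda|<\beta/3$. Their result leaves open where the transition occurs. Here we locate it and give a criterion that covers every pair $(\alpha,\lambda)$.

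Aubry duality gives $\Sigma_{1/\lambda}=\lambda^{-1}\Sigma_\lambda$, and heights are invariant under dilation. We may thus assume $\lambda\le1$. Let $N$ be the integrated density of states and
\begin{align}\label{eq:thouless}
 L(E)=\int\log|E-E'|\,dN(E')
\end{align}
the Lyapunov exponent. It is continuous and vanishes on $\Sigma_\lambda$ \cite{BJ}. So $L$ is the Green function, and $\Sigma_\lambda$ is regular with capacity one. On each bounded gap $N\equiv n\alpha\pmod1$ for a unique integer $n\ne0$, its \emph{label}, and different gaps have different labels. Write $G_n(\lambda)$ for the gap with label $n$, and set
\begin{align}
 h_n(\lambda)=\max_{G_n(\lambda)}L,\qquad
 \PW(\lambda)=\sum_{n\ne0}h_n(\lambda),
\end{align}
with $h_n(\lambda)=0$ if there is no such gap. The \emph{Widom factor} $W_m(\lambda)$ is the smallest supremum norm on $\Sigma_\lambda$ of a monic polynomial of degree $m$, divided by the $m$th power of the capacity. It is also invariant under dilation. Christiansen--Simon--Zinchenko \cite{CSZ} proved, for every regular compact subset of $\R$, the bound
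\begin{align}\label{eq:CSZ}
 W_m\le2e^{\PW}\qquad(m\ge1).
\end{align}
Finally, define the lacunary series
\begin{align}
 S(\lambda)=\sum_{k\ge1}\frac{q_{k+1}}{q_k}\,\lambda^{q_k},
\end{align}
whose radius of convergence is $e^{-\beta}$.

\begin{theorem}\label{thm:main}
For every irrational $\alpha$ and every $\lambda>0$, the following are equivalent.
\begin{enumerate}
\item $\Sigma_\lambda$ satisfies the Parreau--Widom condition.
\item The Widom factors of $\Sigma_\lambda$ are bounded.
\item $S(\min\{\lambda,\lambda^{-1}\})<\infty$.
\end{enumerate}
\end{theorem}

The series also gives the size of the sum.

\begin{theorem}\label{thm:size}
Let $\alpha$ be irrational and $\lambda_*\in(0,1)$. There is $C=C(\alpha,\lambda_*)$ such that
\begin{align}
 \frac{S(\lambda)}{4\pi}-\frac{2}{1-\lambda}-\log2\;\le\;\PW(\lambda)\;\le\;C\bigl(1+S(\lambda)\bigr),
 \qquad 0<\lambda\le\lambda_*.
\end{align}
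\end{theorem}

Thus the condition holds for $|\log\lambda|>\beta$ and fails for $|\log\lambda|<\beta$. On the line $|\log\lambda|=\beta\in(0,\infty)$ both outcomes occur. Partial quotients $a_{k+1}=\lceil k^{-2}e^{\beta q_k}\rceil$ give a Parreau--Widom set, and $a_{k+1}=\lceil k^{-1}e^{\beta q_k}\rceil$ do not. For $\lambda>1$ this is the line that separates singular continuous spectrum from almost sure pure point spectrum \cite{AYZ17,JL,AJZ}. Away from the line, one can therefore read off from the set $\Sigma_\lambda$ alone whether a supercritical operator is localized for almost every phase.

The upper bound is proved scale by scale, and uses the fact that each $h_n(\lambda)$ is nondecreasing in $\lambda$. This was discovered by Borgnia and Faust \cite{BF}, and Borgnia, Faust and Li \cite{BFL} carried it over to the unitary almost Mathieu operator. Those papers use it as a lower bound, to transport an open gap toward the critical coupling. We use it as an upper bound, with a different target coupling for each scale. If $q_{k+1}$ is exponentially larger than $q_k$, we raise the coupling until $\lambda^{q_k}$ is comparable to $\|q_k\alpha\|_\T$, at a cost of $O(q_k^{-2})$ in the sum. The gaps of that scale then accumulate near the band edges of the $p_k/q_k$ approximant, the region already singled out in \cite{ALSZ}. We show that all but $O(q_{k+1}\lambda^{q_k/2})$ of them are negligible, and that the others have height $O(\lambda^{q_k/2}/q_k)$. The usual loss of a factor $e^{o(q_k)}$ would spoil the threshold case, and most of the work goes into avoiding it.

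Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:mono} recalls height monotonicity, with a proof, and deduces uniform bounds on transfer matrices. Sections~\ref{sec:nonres} and~\ref{sec:liouville} estimate heights at nonresonant scales and at Liouville scales. Section~\ref{sec:proof} adds up these estimates and proves both theorems.

Throughout, $\|x\|_\T=\dist(x,\Z)$, a \emph{denominator} is one of the $q_k$, and $R_\varphi$ is the rotation through the angle $\varphi$. We use freely that $1/(2q_{k+1})\le\|q_k\alpha\|_\T\le1/q_{k+1}$ and that $\|l\alpha\|_\T\ge\|q_k\alpha\|_\T$ for $0<|l|<q_{k+1}$.

\section{The divergent case}\label{sec:lower}

Let $\mathcal A$ be the rotation algebra, generated by unitaries with $UV=e^{2\pi i\alpha}VU$, and let $\tau$ be its canonical trace. The element
\begin{align}
 H=U+U^*+\lambda(V+V^*)
\end{align}
has spectrum $\Sigma_\lambda$, and $dN$ is its spectral measure with respect to $\tau$. The next lemma isolates the top-degree part of a polynomial in $H$. Such noncommutative binomial expansions go back to Choi--Elliott--Yui \cite{CEY}.

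\begin{lemma}\label{lem:product}
For $0<\lambda\le1$ and $m\ge1$,
\begin{align}
 W_m(\lambda)\ge\max_{\theta\in\T}\prod_{l=0}^{m-1}\bigl|1+\lambda e^{2\pi i(\theta+l\alpha)}\bigr|.
\end{align}
\end{lemma}

\begin{proof}
Let $P$ be monic of degree $m$. For $|z|=1$, the substitution $(U,V)\mapsto(zU,zV)$ is an automorphism of $\mathcal A$. The image of $P(H)$ is a Laurent polynomial in $z$ whose coefficient of $z^m$ is $(U+\lambda V)^m$. Averaging over $z$ gives
\[
 \max_{\Sigma_\lambda}|P|=\|P(H)\|\ge\|(U+\lambda V)^m\|.
\]
The unitary $Y=U^*V$ satisfies $U^*YU=e^{-2\pi i\alpha}Y$, so its spectrum is the whole circle. Moreover,
\[
 (U+\lambda V)^m=U^m\prod_{l=0}^{m-1}\bigl(1+\lambda e^{-2\pi il\alpha}Y\bigr).
\]
The norm of this element is the stated maximum.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $B=\sup_{m\ge0}\log W_m(\lambda)$, where $W_0=1$. If $\lambda=1$, then $B=\infty$. If $0<\lambda<1$, then
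\begin{align}
 B\ge\frac{S(\lambda)}{4\pi}-\frac2{1-\lambda}.
\end{align}
\end{proposition}

\begin{proof}
Assume $B<\infty$, and put $f(\theta)=\log|1+\lambda e^{2\pi i\theta}|$.

\smallskip\noindent\emph{A bounded coboundary.}
As in the Gottschalk--Hedlund theorem, set
\[
 u(\theta)=\sup_{m\ge0}\sum_{l=0}^{m-1}f(\theta+l\alpha).
\]
Lemma~\ref{lem:product} gives $0\le u\le B$, and clearly $u(\theta)\ge f(\theta)+u(\theta+\alpha)$. Since $\int f=0$, equality holds almost everywhere. In particular $f$ is essentially bounded, which excludes $\lambda=1$. For $\lambda<1$, comparing Fourier coefficients gives
\begin{align}\label{eq:uhat}
 |\hat u(l)|=\frac{\lambda^{|l|}}{4|l|\,|\sin\pi l\alpha|}\quad(l\ne0),
 \qquad
 |\hat u(q_k)|\ge\frac{q_{k+1}\lambda^{q_k}}{4\pi q_k}.
\end{align}

\smallskip\noindent\emph{A Riesz product.}
Let $\mathcal K$ be a finite set of indices with $q_{k+1}\ge4q_k$. Choose phases $\varphi_k$ with $\int u\cos(2\pi q_k\theta+\varphi_k)=|\hat u(q_k)|$, and put
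\[
 \mathcal R(\theta)=\prod_{k\in\mathcal K}\bigl(1+\cos(2\pi q_k\theta+\varphi_k)\bigr).
\]
Then $\mathcal R\ge0$ and $\int\mathcal R=1$. Its nonzero frequencies have the form $l=\pm q_k+r$ with $k\in\mathcal K$ and $|r|\le q_k/3$, and their coefficients have modulus at most $1/2$. If $r\ne0$, then
\[
 \|l\alpha\|_\T\ge\frac1{2q_k}-\frac1{q_{k+1}}\ge\frac1{4q_k},
\]
so $|\hat u(l)|\le\lambda^{|l|}$ by \eqref{eq:uhat}. Hence
\[
 B\ge\int u\mathcal R\ge\frac1{4\pi}\sum_{k\in\mathcal K}\frac{q_{k+1}}{q_k}\lambda^{q_k}-\frac1{1-\lambda}.
\]
The indices with $q_{k+1}<4q_k$ contribute at most $4/(1-\lambda)$ to $S(\lambda)$. Letting $\mathcal K$ exhaust the other indices proves the claim.
\end{proof}

\section{Monotonicity of the height function}\label{sec:mono}

\subsection{The sector identity}
The theorem of this subsection is due to Borgnia and Faust \cite{BF}. We include a proof, which follows the stationarity argument of \cite{BF} and \cite[Section~4]{BFL}, rewritten as a summation by parts over one sector. The underlying lattice equations were studied earlier by Riedel \cite{Riedel}.

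For $E$ in a bounded gap, $|E-E'|\le8$ on $\Sigma_\lambda$, so \eqref{eq:thouless} gives
\begin{align}\label{eq:concave}
 \partial_E^2L\le-1/64.
\end{align}
The height is therefore attained at a unique critical point, which depends smoothly on $\lambda$ while the gap is open.

\begin{theorem}[Borgnia--Faust]\label{thm:mono}
For every $n\ne0$, the function $h_n$ is nondecreasing on $(0,1]$.
\end{theorem}

\begin{proof}
For real $E\notin\Sigma_\lambda$, expand
\[
 (E-H)^{-1}=\sum_{j,l}\rho_{j,l}\,e^{-\pi i\alpha jl}U^jV^l.
\]
The coefficients are square summable. They are even in each index, because $H$ is fixed by the automorphism $(U,V)\mapsto(U^*,V^*)$ and by the antiautomorphism $(U,V)\mapsto(U,V^*)$. Self-adjointness then makes them real. Since $L=\tau(\log|E-H|)$,
\[
 \partial_EL=\rho_{0,0},\qquad \partial_\lambda L=-2\rho_{0,1}.
\]
Multiply the resolvent by $E-H$ on the left and on the right, and take the half-sum and the half-difference. This gives
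\begin{align}
 \cos(\pi\alpha l)(\rho_{j+1,l}+\rho_{j-1,l})+\lambda\cos(\pi\alpha j)(\rho_{j,l+1}+\rho_{j,l-1})
 &=E\rho_{j,l}-\delta_{j0}\delta_{l0},\label{eq:sum}\\
 \sin(\pi\alpha l)(\rho_{j+1,l}-\rho_{j-1,l})&=\lambda\sin(\pi\alpha j)(\rho_{j,l+1}-\rho_{j,l-1}).\label{eq:diff}
\end{align}
At the site $(l,l)$ with $l\ge1$, equation \eqref{eq:diff} reads
\begin{align}\label{eq:balance}
 \rho_{l+1,l}+\lambda\rho_{l,l-1}=\rho_{l-1,l}+\lambda\rho_{l,l+1}.
\end{align}

Let $w_{j,l}=1$ for $l>|j|$, let $w_{j,l}=1/2$ for $l=|j|\ge1$, and let $w_{j,l}=0$ otherwise. Take a second energy $E'$, with coefficients $\rho'$. Multiply \eqref{eq:sum} by $w\rho'$, subtract the same expression with the energies exchanged, and sum. Only edges along which $w$ changes contribute. The four edges at $(l,l)$ cancel by \eqref{eq:balance}, and those at $(-l,l)$ cancel by symmetry. The edge from $(0,1)$ to the origin remains, so
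\[
 (E-E')\sum w\rho\rho'=\lambda(\rho'_{0,1}\rho_{0,0}-\rho_{0,1}\rho'_{0,0}).
\]
Let $E'$ be the critical point of $G_n$, where $\rho'_{0,0}=0$, and let $E\to E'$. We obtain $\sum w\rho^2=\lambda\rho_{0,1}\partial_E^2L$ at that point. Thus, while the gap is open,
\[
 \lambda h_n'(\lambda)=-2\lambda\rho_{0,1}=\frac{2\sum w\rho^2}{|\partial_E^2L|}\ge0.
\]

Now suppose $h_n(\lambda)>0$, and consider the set of $t\in[\lambda,1]$ with $h_n(t)\ge h_n(\lambda)$. It is closed, because $L$ is upper semicontinuous in the coupling and the energy, $L$ vanishes on the spectrum, and labels are locally constant off the spectrum. It contains a right neighborhood of each of its points below $1$. So it is all of $[\lambda,1]$.
\end{proof}

\subsection{Uniform bounds for the cocycle}
Set
\[
 A(\theta)=\begin{pmatrix}E-2\lambda\cos2\pi\theta&-1\\1&0\end{pmatrix},\qquad
 A_l(\theta)=A(\theta+(l-1)\alpha)\cdots A(\theta).
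\]
For $E\in G_n(\lambda)$ this cocycle is uniformly hyperbolic, and its unstable direction is a map $\T\to\mathbb{RP}^1$ of degree $\pm n$; see \cite{Johnson} and \cite[Section~2]{AJ10}. By \cite[Appendix~A]{Avila15}, its Lyapunov exponent on the circle $\operatorname{Im}\theta=y$ equals $\max\{L(E),\log\lambda+2\pi|y|\}$.

\begin{corollary}\label{cor:growth}
Fix $\lambda_1=e^{-\gamma_1}<1$. As $q\to\infty$,
\begin{align}
 \|A_l(\theta)\|\le e^{o(q)}\qquad\text{for }0\le l\le100q,\quad|\operatorname{Im}\theta|\le\gamma_1/2\pi,
\end{align}
uniformly over $\lambda\le\lambda_1$, $|n|>q$ and $E\in\overline{G_n(\lambda)}$.
\end{corollary}

\begin{proof}
By \eqref{eq:concave} and Theorem~\ref{thm:mono},
\[
 |G_n(\lambda)|^2\le512\,h_n(\lambda)\le512\,h_n(\lambda_1).
\]
The right side tends to zero as $|n|\to\infty$, since $L$ is continuous and the gap lengths at $\lambda_1$ are summable. So $\dist(E,\Sigma_\lambda)\to0$ uniformly.

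On the compact set where $0\le\lambda\le\lambda_1$, $E\in\Sigma_\lambda$ and $|y|\le\gamma_1/2\pi$, the Lyapunov exponent is zero. By Furman's uniform upper bound \cite{Furman} and compactness, for each $\eps>0$ we have $\|A_l\|\le C_\eps e^{\eps l}$ on a neighborhood of this set.
\end{proof}

From now on, $K$ denotes a quantity of size $e^{o(q)}$, with this uniformity. It may change from line to line.

\section{Nonresonant scales}\label{sec:nonres}

In this section $\lambda=e^{-\gamma}<1$ is fixed and $\eta=10^{-4}\gamma$. We call a denominator $q$ \emph{nonresonant} if
\begin{align}\label{eq:nonres}
 \|l\alpha\|_\T\ge e^{-\eta q}\qquad\text{for }0<|l|\le130q.
\end{align}

\begin{proposition}\label{prop:nonres}
There is $C_0\ge130$ such that, for every sufficiently large nonresonant denominator $q$,
\begin{align}
 h_n(\lambda)\le e^{-\gamma q/20}\qquad\text{for }|n|>C_0q.
\end{align}
\end{proposition}

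The proof is a one-scale version of the interpolation method of Jitomirskaya \cite{J99} and of the duality argument of Avila--Jitomirskaya \cite{AJ10}. Lemma~\ref{lem:cut} truncates solutions of the dual equation. We use it once to show that the gap is short, and once more to show that it is low.

The dual operator
\[
 (\widehat H_xu)_l=\lambda(u_{l+1}+u_{l-1})+2\cos2\pi(x+l\alpha)\,u_l
\]
also has spectrum $\Sigma_\lambda$. We need two published facts. First, by \cite[Lemma~9.7]{AJ09}, there is an absolute constant $C$ such that, for every real $y$ and every denominator $q$,
\begin{align}\label{eq:sines}
 q^{-C}\le\prod_{0\le l<q,\ l\ne l_0}|2\sin\pi(y+l\alpha)|\le q^C,
\end{align}
where $l_0$ is the index of the smallest factor. Second, by \cite[Theorem~3.3]{AJ10}, for every $E\in\Sigma_\lambda$ there are a real $x$ and a solution of $\widehat H_xu=Eu$ with $|u_l|\le u_0=1$ for all $l$.

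\begin{lemma}\label{lem:cut}
Let $q$ be a large nonresonant denominator, $\eps=e^{-\gamma q/3}$, and $E\in\overline{G_n(\lambda)}$ with $|n|>q$. Suppose that $(\widehat H_xu)_l=Eu_l$ and $|u_l|\le1$ for $|l|\le34q$. Then either $|u_0|\le\eps$, or there is an integer interval $I$ with $0\in I\subset(-30q,30q]$ and
\begin{align}
 \bigl\|(\widehat H_x-E)(u\mathbf 1_I)\bigr\|_{\ell^1}\le4\eps.
\end{align}
\end{lemma}

\begin{proof}
The dual cocycle has Lyapunov exponent $\gamma$ on the spectrum. As in Corollary~\ref{cor:growth}, the determinant of $E-\widehat H_x$ on any box of length at most $4q$ is therefore at most $K$ in modulus. On the box $[l-2q+1,l+2q-1]$ this determinant is even in $x+l\alpha$. So it equals $\Pi(\xi_l)$, where $\xi_l=2\cos2\pi(x+l\alpha)$ and $\Pi$ is a polynomial of degree $4q-1$ with leading coefficient $\pm1$.

By \eqref{eq:nonres}, at most one integer $s_0$ with $|s_0|\le65q$ satisfies $\|2x+s_0\alpha\|_\T<\frac12e^{-\eta q}$. Choose $J_0=[1,q]$ or $J_0=[-q,-1]$ so that $s_0\notin J_0+J_0$. Let $J_y$ consist of $3q$ consecutive integers within distance $3q/2$ of $y$. The sets $J_0+J_y$ and $J_y+J_y$ lie in $[7q,23q]$ for $y=10q$, and in $[27q,63q]$ for $y=30q$. So for one of these two values, $J=J_0\cup J_y$ satisfies $s_0\notin J+J$.

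For $l,l'\in J$ we have
\[
 |\xi_l-\xi_{l'}|=|2\sin\pi(l-l')\alpha|\,|2\sin\pi(2x+(l+l')\alpha)|.
\]
Apply \eqref{eq:sines} to each factor on the four blocks of length $q$ that make up $J$. This gives $\prod_{l'\ne l}|\xi_l-\xi_{l'}|\ge q^{-C}e^{-7\eta q}$. Lagrange's formula for the leading coefficient of $\Pi$ now yields some $l\in J$ with $|\Pi(\xi_l)|\ge e^{-8\eta q}$.

By Cramer's rule, $|u_i|\le K\lambda^{q/2}e^{8\eta q}\le\eps$ at every site $i$ of the box centered at $l$ whose distance from the ends is at least $q/2-2$. If $l\in J_0$, this includes $i=0$. If $l\in J_y$, it includes $i=y$ and $i=y+1$.

Repeat the argument with $y\in\{-10q,-30q\}$. If $|u_0|>\eps$, we get $y_-<0<y_+$ with $|u|\le\eps$ at the four sites $y_\pm$, $y_\pm+1$. Take $I=(y_-,y_+]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonres}]
Let $|n|>q$ and put $d=e^{-\gamma q/6}$.

\smallskip\noindent\emph{A long gap has a small label.}
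Suppose that some $E\in G_n$ has $\dist(E,\Sigma_\lambda)\ge d$. In the setting of Lemma~\ref{lem:cut}, both alternatives then give $|u_0|\le4\eps/d\le e^{-\gamma q/7}$. Apply this repeatedly to translates of $(E-\widehat H_x)^{-1}\delta_0$, which is bounded by $1/d$. We get
\[
 |\langle\delta_l,(E-\widehat H_x)^{-1}\delta_0\rangle|\le e^{\gamma q}e^{-\gamma|l|/238}.
\]
By Aubry duality, the averages of these entries over $x$ are the Fourier coefficients of
\[
 g(\theta)=\langle\delta_0,(E-H_{\lambda,\theta})^{-1}\delta_0\rangle.
\]
Thus $g$ is holomorphic and bounded by $Ce^{\gamma q}$ on a strip whose width depends only on $\gamma$.

Next, $\max_\T|g|\ge1/20$. Indeed, $f(\theta)=\langle\delta_0,(E-H_{\lambda,\theta})^{-1}\delta_1\rangle$ satisfies
\[
 f(\theta)(1+f(\theta))=g(\theta)g(\theta+\alpha),\qquad
 (E-2\lambda\cos2\pi\theta)g(\theta)=1+f(\theta)+f(\theta-\alpha).
\]
If $|g|<1/20$ on $\T$, the first identity keeps $f$ within $1/200$ of one of the constants $0$, $-1$. This contradicts the second identity.

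By Jensen's formula, $g$ has at most $C_0q$ zeros on $\T$, with $C_0$ depending only on $\gamma$. But $g$ vanishes wherever the unstable direction is vertical, and this happens at least $|n|$ times. So $|n|\le C_0q$. Equivalently, $|n|>C_0q$ implies $|G_n|<2d$.

\smallskip\noindent\emph{A short gap is low.}
Let $|G_n|<2d$, and let $E_0$ be an endpoint of $G_n$. Take a bounded dual solution $u$ at $E_0$ with $u_0=1$. The second alternative of Lemma~\ref{lem:cut} holds. Put
\[
 \psi(\theta)=\sum_{l\in I}u_le^{2\pi il\theta},\qquad
 \Psi(\theta)=\begin{pmatrix}e^{2\pi ix}\psi(\theta)\\ \psi(\theta-\alpha)\end{pmatrix}.
\]
Then $1\le\max|\psi|\le60q$, and at the energy $E_0$,
\begin{align}\label{eq:bloch}
 A(\theta)\Psi(\theta)=e^{2\pi ix}\Psi(\theta+\alpha)+O(\eps).
\end{align}
Interpolate $\psi$ at the $60q$ points $\theta+l\alpha$, $0\le l<60q$. By \eqref{eq:nonres} and \eqref{eq:sines}, $|\psi|\ge e^{-60\eta q}$ at one of them. By \eqref{eq:bloch} and Corollary~\ref{cor:growth}, it follows that $\|\Psi(\theta)\|\ge e^{-61\eta q}$ for every real $\theta$.

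Complete $\Psi$ to a continuous matrix $B(\theta)\in\SL(2,\C)$ with $\|B\|\le e^{62\eta q}$. For every $E\in G_n$,
\[
 B(\theta+\alpha)^{-1}A(\theta)B(\theta)=
 \begin{pmatrix}e^{2\pi ix}&O(e^{124\eta q})\\0&e^{-2\pi ix}\end{pmatrix}+O(e^{248\eta q}d).
\]
A constant diagonal conjugation multiplies the upper right entry by $\sqrt d$ and divides the lower left entry by $\sqrt d$. Hence $L(E)\le Ce^{248\eta q}\sqrt d\le e^{-\gamma q/20}$.
\end{proof}

\section{Liouville scales}\label{sec:liouville}

In this section $\lambda_1=e^{-\gamma_1}<1$ is fixed and $p/q$ is a convergent. We write
\[
 \delta=q\alpha-p,\qquad \mu=\lambda^q.
\]

\begin{proposition}\label{prop:liouville}
There are $c,C>0$ with the following property for all sufficiently large $q$. If $\lambda\le\lambda_1$ and
\begin{align}\label{eq:tuned}
 |\delta|\le q\mu,
\end{align}
then, for every $|n|>q$,
\begin{align}\label{eq:liouville}
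 q\,h_n(\lambda)\le C\sqrt\mu\;\mathbf 1\bigl\{\|n\delta\|_\T\le C\sqrt\mu\bigr\}
 +\frac{|\delta|\,e^{-cq}}{\sqrt\mu+\|n\delta\|_\T}.
\end{align}
\end{proposition}

We regard $A_q$ as a cocycle over the very small rotation $\delta$ and compare it with its periodic counterpart, as in \cite{Avila08,ALSZ}. Lemma~\ref{lem:slow} gives three estimates for slowly varying cocycles. Lemma~\ref{lem:normal} finds a frame near a band edge in which the discriminant oscillates by at most $5\mu$. The proposition then follows by distinguishing the possible signs of the discriminant.

\subsection{Slowly varying cocycles}
For a $C^1$ map $M:\T\to\SL(2,\R)$, write
\begin{align}\label{eq:X}
 M=\tfrac12(\tr M)I+X,\qquad X=\begin{pmatrix}a&b-s\\b+s&-a\end{pmatrix},\qquad
 D=-\det X=\tfrac14(\tr M)^2-1.
\end{align}
Thus $D=\varrho^2-s^2$, where $\varrho=|a+ib|$. Conjugation by $R_\varphi$ fixes $s$ and rotates $a+ib$ through the angle $-2\varphi$. Let $L(\delta,M)$ be the Lyapunov exponent of $M$ over the rotation by $\delta$, and let $\|\cdot\|_0$ be the supremum norm on $\T$. Part~(ii) below is a positive-cone argument of the kind used in \cite[Lemmas~2.1 and~3.5]{BFL}.

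\begin{lemma}\label{lem:slow}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item If $D=-\omega^2$ with $\omega>0$ on $\T$, then
\[
 L(\delta,M)\le C|\delta|\sup_\T\frac{\|X'\|+|\omega'|}{\omega}.
\]
\item If $D>C|\delta|\,\|M\|_0\|X'\|_0$ on $\T$, then the cocycle is uniformly hyperbolic. The degree of its unstable direction is the winding number of $a+ib$.
\item Let $0<\sigma\le1/2$, and suppose that $\tr M>0$, $|D|\le\sigma^2$ and $|\delta|\,\|X'\|_0\le\sigma^2$. Then $L(\delta,M)\le C\sigma$. If there is a continuous invariant direction of degree $n'$, then $\|n'\delta\|_\T\le C\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $J=X/\omega$. The quadratic form $g_\theta(v)=|\det(v,J(\theta)v)|$ is positive definite, has determinant one, and is preserved by $M(\theta)$. The eigenvalues of $g^{-1}g'$ are $\pm\sqrt{-\det J'}$. Differentiating $\det X=\omega^2$ gives
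\[
 -\det J'=\frac{-\det X'+(\omega')^2}{\omega^2}.
\]
This bounds $|\partial_\theta\log g_\theta(v)|$, and hence the growth of $g$ in one step of the cocycle.

(ii) Replacing $M$ by $-M$ if necessary, assume $\tr M>2$. Choose $\varphi$ so that
\[
 R_\varphi^{-1}MR_\varphi=\begin{pmatrix}\frac12\tr M&\varrho-s\\ \varrho+s&\frac12\tr M\end{pmatrix}.
\]
Every entry is at least $D/(2\varrho)$. The hypothesis keeps $\varrho$ comparable to $\varrho(\theta)$ between $\theta$ and $\theta+\delta$, so
\[
 |\varphi(\theta+\delta)-\varphi(\theta)|\le C'|\delta|\,\|X'\|_0/\varrho(\theta).
\]
If $C$ is large, all entries of $R_{\varphi(\theta+\delta)}^{-1}M(\theta)R_{\varphi(\theta)}$ are therefore still positive. This gives uniform hyperbolicity, with the unstable direction inside the positive quadrant of the frame $R_\varphi$. The projective degree of that frame is the winding number of $a+ib$.

(iii) Define the norm $\|v\|_\theta^2=\|X(\theta)v\|^2+\sigma^2\|v\|^2$. Since $X^2=DI$, we have $\|Xv\|_\theta\le\sigma\|v\|_\theta$. Also
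\[
 \bigl|\|v\|_{\theta+\delta}-\|v\|_\theta\bigr|\le\sigma^2\|v\|\le\sigma\|v\|_\theta.
\]
Write $\|v\|_\theta=\|T(\theta)v\|$, with $T$ upper triangular and with positive diagonal. Then $T(\theta+\delta)T(\theta)^{-1}$ is triangular with positive diagonal and distorts lengths by at most $\sigma$. So it equals $I+O(\sigma)$, and
\[
 T(\theta+\delta)M(\theta)T(\theta)^{-1}=I+O(\sigma).
\]
This bounds the Lyapunov exponent.

The frame $T$ has degree zero. Let $\vartheta$ be a continuous angle of the invariant direction in this frame. Then $\vartheta(\theta+\delta)-\vartheta(\theta)$ stays within $C\sigma$ of $\pi\Z$. For small $\sigma$ it stays near a single multiple of $\pi$, and otherwise there is nothing to prove. Its mean over $\T$ is $\pi n'\delta$, which gives the last claim.
\end{proof}

\subsection{A normal form near a band edge}
Assume the hypotheses of Proposition~\ref{prop:liouville}, and let $E\in G_n(\lambda)$ with $|n|>q$. Fix constants $0<\epsilon\ll\kappa\ll\gamma_1$. We write $\Lambda$ for any quantity bounded by $e^{C\epsilon q}$ with $C$ absolute. Note that $|\delta|\le q\mu\le qe^{-\gamma_1q}$.

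At the frequency $p/q$, Chambers' formula \cite{Chambers} states that the trace over one period is $\Delta-2\mu\cos2\pi q\theta$, with $\Delta$ independent of $\theta$. By telescoping and Corollary~\ref{cor:growth},
\begin{align}\label{eq:chambers}
 \tr A_q(\theta)=\Delta-2\mu\cos2\pi q\theta+\delta\,r(\theta),
\end{align}
where $r$ is holomorphic and $|r|\le K$ for $|\operatorname{Im}\theta|\le\gamma_1/2\pi$.

The last term in \eqref{eq:chambers} may be larger than $\mu$ by a factor $K$. We remove its oscillation with the help of the commutation relation
\begin{align}\label{eq:commute}
 A_q(\theta+l\alpha)A_l(\theta)=A_l(\theta+\delta)A_q(\theta).
\end{align}
We also use an averaging estimate. The points $l\alpha$, $0\le l<q$, lie within $|\delta|$ of the points $lp/q$. So if $f$ is holomorphic and bounded by $K$ for $|\operatorname{Im}\theta|\le\gamma_1/4\pi$, then
\begin{align}\label{eq:average}
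 \frac1q\sum_{l=0}^{q-1}f(\theta+l\alpha)=\int_\T f+O(Ke^{-\gamma_1q/2}),\qquad\theta\in\R.
\end{align}

\begin{lemma}\label{lem:normal}
Suppose that $\bigl||\Delta|-2\bigr|\le e^{-\kappa q}$. There are a sign and a smooth frame $B:\R\to\SL(2,\R)$, with $B(\theta+1)=\pm B(\theta)$ and projective degree $d$, $|d|\le q$, such that
\[
 \widetilde M(\theta)=\pm B(\theta+\delta)^{-1}A_q(\theta)B(\theta)
\]
has positive trace and satisfies, in the notation \eqref{eq:X},
\begin{align}\label{eq:normal}
 \|\widetilde X\|_{C^1}\le e^{-\epsilon q/2},\qquad
 \|\widetilde D'\|_0\le\Lambda\mu,\qquad
 \osc_\T\widetilde D\le5\mu.
\end{align}
If $\widetilde D>0$ on $\T$, then the sum of $d$ and the winding number of $\tilde a+i\tilde b$ has modulus at most $q$.
\end{lemma}

\begin{proof}
Let $M=\pm A_q$, with the sign of $\Delta$, and multiply \eqref{eq:chambers} by the same sign. We keep the names $\Delta$ and $r$. The entries of $M$ are trigonometric polynomials of degree at most $q$. So the winding number of $a+ib$ has modulus at most $q$ whenever it is defined. We also have $\|D\|_{C^1}\le Ce^{-\kappa q}$.

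For the frame constructed below, define $w$ by
\begin{align}\label{eq:w}
 \tr\widetilde M=\Delta\mp2\mu\cos2\pi q\theta+\delta\,w(\theta).
\end{align}
We shall prove that $\osc w\le e^{-\epsilon q/2}$. By \eqref{eq:tuned}, the oscillation of the trace is then $4\mu+o(\mu)$. Since the trace is $2+o(1)$, this gives $\osc\widetilde D\le5\mu$.

Fix $0\le l<q$. In any frame $B$, let $\widetilde A_l(\theta)=B(\theta+l\alpha)^{-1}A_l(\theta)B(\theta)$ and $Z=\widetilde A_l(\theta)^{-1}\widetilde A_l(\theta+\delta)$. By \eqref{eq:commute}, $\tr\widetilde M(\theta+l\alpha)=\tr(Z\widetilde M(\theta))$. Since $\tr Z-2=-\det(Z-I)$,
\begin{align}\label{eq:invariance}
 \tr\widetilde M(\theta+l\alpha)-\tr\widetilde M(\theta)=\tr\bigl((Z-I)\widetilde X(\theta)\bigr)+O(\|Z-I\|^2).
\end{align}
The cosine term in \eqref{eq:w} changes by $O(q\mu|\delta|)$ under the same shift.

\smallskip\noindent\emph{Case $\|X\|_0\le e^{-\epsilon q}$.}
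Take $B=I$, so that $w=r$. Bernstein's inequality gives the first bound in \eqref{eq:normal}, and \eqref{eq:chambers} gives the second. Since $Z-I=O(K\delta)$, equation \eqref{eq:invariance} gives
\[
 r(\theta+l\alpha)=r(\theta)+O(Ke^{-\epsilon q}).
\]
Averaging over $l$ and applying \eqref{eq:average} shows that $\osc r\le Ke^{-\epsilon q}$.

\smallskip\noindent\emph{Case $\|X\|_0>e^{-\epsilon q}$.}
Here $X$ is nearly nilpotent, and we follow its kernel.

\emph{1. The frame.}
Apply \eqref{eq:average} to the sum of the squares of the entries of $X$. This is a nonnegative trigonometric polynomial of degree at most $2q$, so its integral is at least $1/\Lambda$. Hence for every $\theta$ there is $l<q$ with $\|X(\theta+l\alpha)\|\ge1/\Lambda$. By \eqref{eq:commute},
\[
 X(\theta+l\alpha)=A_l(\theta)X(\theta)A_l(\theta)^{-1}+O(K\delta),
\]
so $\|X\|\ge1/\Lambda$ on all of $\T$. Since $\varrho^2-s^2=O(e^{-\kappa q})$, both $\varrho$ and $|s|$ are at least $1/\Lambda$. In particular, $s$ has constant sign.

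Choose a smooth $\varphi$ with
\[
 R_\varphi^{-1}XR_\varphi=\begin{pmatrix}0&b_1\\b_2&0\end{pmatrix},\qquad|b_1|=\varrho+|s|,\qquad b_2=D/b_1.
\]
Then $2\varphi'=(ab'-a'b)/\varrho^2$, and the first three derivatives of $\varphi$ are bounded by $\Lambda$. The degree $d$ of $R_\varphi$ is the winding number of $a+ib$. Work first in the frame $B=R_\varphi$, where
\begin{align}\label{eq:parabolic}
 \widetilde M=\begin{pmatrix}1&b_1\\0&1\end{pmatrix}+O_{C^1}(\Lambda e^{-\kappa q}).
\end{align}

\emph{2. A formula for $w$.}
With $\chi=\varphi(\theta+\delta)-\varphi(\theta)$, direct multiplication gives
\[
 \tr\widetilde M=\cos\chi\,\tr M+2s\sin\chi.
\]
This proves $\|\widetilde D'\|_0\le\Lambda\mu$. It also gives $w=r+2s\varphi'+O(\Lambda\delta)$. Using $s^2=\varrho^2-D$, we obtain
\begin{align}\label{eq:sw}
 sw=f+O(\Lambda e^{-\kappa q}),\qquad f=sr+ab'-a'b.
\end{align}
Although $w$ need not extend to a fixed strip, $s$ and $f$ do, and \eqref{eq:average} applies to both.

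\emph{3. Invariance of $w$.}
Insert \eqref{eq:parabolic} into
\[
 \widetilde M(\theta+l\alpha)\widetilde A_l(\theta)=\widetilde A_l(\theta+\delta)\widetilde M(\theta)
\]
and compare the upper left entries. As $|b_1|\ge1/\Lambda$, the entry $(\widetilde A_l)_{21}$ is $O(\Lambda e^{-\kappa q})$. Its second derivative is $O(\Lambda)$, so by interpolation its first derivative is $O(\Lambda e^{-\kappa q/2})$. Therefore
\[
 Z-I=O(\Lambda\delta),\qquad Z_{21}=O(\Lambda\delta e^{-\kappa q/2}).
\]
Now \eqref{eq:invariance} and \eqref{eq:parabolic} give $w(\theta+l\alpha)=w(\theta)+O(\Lambda e^{-\kappa q/2})$. Average \eqref{eq:sw} over the points $\theta+l\alpha$. By \eqref{eq:average},
\[
 w(\theta)\int_\T s=\int_\T f+O(\Lambda e^{-\kappa q/2}).
\]
Since $|\int s|\ge1/\Lambda$, we conclude that $\osc w\le\Lambda e^{-\kappa q/2}$.

\emph{4. Rescaling.}
Finally, conjugate by a constant diagonal matrix that multiplies the upper right entry by $e^{-\kappa q/4}$. This changes neither the trace nor the degree. By \eqref{eq:parabolic}, the upper right entry of the new $\widetilde X$ has modulus at least $e^{-\kappa q/4}/\Lambda$ and $C^1$ norm at most $\Lambda e^{-\kappa q/4}$. The other entries are $O_{C^1}(\Lambda e^{-3\kappa q/4})$. This gives the first bound in \eqref{eq:normal}. It also shows that $\tilde b$ never vanishes, so $\tilde a+i\tilde b$ has winding number zero.
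\end{proof}

\subsection{Proof of Proposition~\ref{prop:liouville}}
\begin{proof}
We may assume that the gap is open. Let $E$ be its critical point. Then $L(\delta,A_q)=q\,h_n(\lambda)$, and the unstable direction of $A_q$ over the rotation by $\delta$ has degree $\pm n$. By \eqref{eq:chambers}, $\tr A_q=\Delta+O_{C^1}(K\mu)$ on $\T$.

\smallskip\noindent\emph{Outside the bands.}
If $|\Delta|\ge2+e^{-\kappa q}$, Lemma~\ref{lem:slow}(ii) applies to $A_q$. It gives $|n|\le q$, so this case does not occur.

\smallskip\noindent\emph{Inside a band.}
If $|\Delta|\le2-e^{-\kappa q}$, we conjugate pointwise to rotations, as in \cite{FK}. Let $g_\theta$ be the invariant form from the proof of Lemma~\ref{lem:slow}(i), and put $B=g^{-1/2}$. Then $\|B\|_{C^2}\le e^{C\kappa q}$ and $B^{-1}A_qB=R_\phi$ with $2\cos\phi=\tr A_q$. In particular, $|\sin\phi|\ge e^{-\kappa q}$ and $|\phi'|\le e^{C\kappa q}\mu$. By \eqref{eq:tuned}, the cocycle
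\[
 B(\theta+\delta)^{-1}A_q(\theta)B(\theta)=R_{\phi(\theta)}+O_{C^1}(e^{C\kappa q}\delta)
\]
is elliptic, with derivative at most $e^{C\kappa q}\mu$. Lemma~\ref{lem:slow}(i) gives $q\,h_n\le e^{C\kappa q}\mu|\delta|$. This is within the second term of \eqref{eq:liouville}.

\smallskip\noindent\emph{Near a band edge.}
In the remaining case, take $\widetilde M$ from Lemma~\ref{lem:normal}. By \eqref{eq:tuned} and \eqref{eq:normal},
\[
 |\delta|\,\|\widetilde X'\|_0=o(\mu),\qquad|d\delta|\le q^2\mu\le\sqrt\mu.
\]
Its unstable direction has degree $\pm n-d$. There are three possibilities.

If $\widetilde D\ge\mu$ on $\T$, Lemma~\ref{lem:slow}(ii) and the last assertion of Lemma~\ref{lem:normal} give $|n|\le q$. So this is again excluded.

If $|\widetilde D|<\mu$ somewhere, then $|\widetilde D|\le6\mu$ everywhere. Lemma~\ref{lem:slow}(iii) with $\sigma^2=6\mu$ gives $q\,h_n\le C\sqrt\mu$ and $\|n\delta\|_\T\le C\sqrt\mu$. This is the first term of \eqref{eq:liouville}.

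Otherwise $\widetilde D=-\omega^2\le-\mu$ on $\T$. Put $\sigma=\max\omega$. Then $\omega\ge\sigma/3$, and $|\omega'|\le\Lambda\sqrt\mu$ by \eqref{eq:normal}. Parts (i) and (iii) of Lemma~\ref{lem:slow} give
\[
 q\,h_n\le C|\delta|\,\frac{e^{-\epsilon q/2}+\Lambda\sqrt\mu}{\sigma},\qquad
 \sqrt\mu+\|n\delta\|_\T\le C\sigma.
\]
Together these give the second term of \eqref{eq:liouville}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:size}}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:size}}
\begin{proof}
The lower bound follows from Proposition~\ref{prop:lower} and \eqref{eq:CSZ}. For the upper bound we may assume $\beta<\infty$, since otherwise $S(\lambda)=\infty$.

Let $\gamma$, $\eta$ and $C_0$ be the constants of Section~\ref{sec:nonres} for the coupling $\lambda_*$. Call an index $k$ \emph{Liouville} if $q_{k+1}>\frac12e^{\eta q_k/130}$, and put
\[
 \lambda_1=\max\{\lambda_*,e^{-\eta/130}\}<1.
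\]
All constants below are independent of $\lambda\le\lambda_*$.

\smallskip\noindent\emph{Liouville windows.}
Let $k$ be a large Liouville index, and write $q=q_k$ and $Q=q_{k+1}$. Raise the coupling to
\[
 t_k=\max\{\lambda,(qQ)^{-1/q}\}\le\lambda_1,\qquad\mu=t_k^{\,q}.
\]
Then $|\delta|\le1/Q\le q\mu$, so Proposition~\ref{prop:liouville} applies at the coupling $t_k$.

For $|n|\le C_0Q$, the points $n\delta$ lie in $[-C_0,C_0]$. Their spacing $|\delta|$ is at least $1/(2Q)$ and at most $\sqrt\mu$. So at most $C'Q\sqrt\mu$ of them satisfy $\|n\delta\|_\T\le C\sqrt\mu$, and
\[
 \sum_{|n|\le C_0Q}\frac{|\delta|}{\sqrt\mu+\|n\delta\|_\T}\le C'\log\frac1\mu\le C'\log(qQ)\le C''q.
\]
Theorem~\ref{thm:mono} and \eqref{eq:liouville} now give
\begin{align}\label{eq:window}
 \sum_{q<|n|\le C_0Q}h_n(\lambda)\le\sum_{q<|n|\le C_0Q}h_n(t_k)
 \le C\,\frac Qq\,\mu+Ce^{-cq}\le C\Bigl(\frac Qq\,\lambda^q+\frac1{q^2}\Bigr).
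\end{align}
Summing over $k$, the labels in these windows contribute at most $C(1+S(\lambda))$.

\smallskip\noindent\emph{The remaining labels.}
Let $n$ be a large label that lies in no Liouville window, and choose $k$ with $C_0q_k<|n|\le C_0q_{k+1}$. Let $q_j$ be the largest denominator not exceeding $130q_k$. Then $q_j<|n|\le C_0q_{j+1}$, so $j$ is not a Liouville index. Therefore
\[
 2q_{k+1}\le2q_{j+1}\le e^{\eta q_k}.
\]
Since $130q_k<q_{j+1}$, the denominator $q_k$ satisfies \eqref{eq:nonres}. By Theorem~\ref{thm:mono} and Proposition~\ref{prop:nonres},
\[
 h_n(\lambda)\le h_n(\lambda_*)\le e^{-\gamma q_k/20}.
\]
There are at most $C_0e^{\eta q_k}$ such labels for each $k$, and $\eta<\gamma/20$. Their total contribution is therefore bounded. The finitely many labels left over contribute at most the sum of their heights at $\lambda_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
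\begin{proof}
By duality we may assume $\lambda\le1$. Inequality \eqref{eq:CSZ} shows that (i) implies (ii). Proposition~\ref{prop:lower} shows that (ii) forces $\lambda<1$ and $S(\lambda)<\infty$, which is (iii). Finally, (iii) forces $\lambda<1$, because $S(1)=\infty$. The upper bound of Theorem~\ref{thm:size}, with $\lambda_*=\lambda$, then gives (i).
\end{proof}

\end{document}
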